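# Sharp log-Sobolev and Poincaré constants under Lipschitz perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ satisfy the logarithmic Sobolev inequality with the constant of the standard Gaussian measure, and let $F$ be $L$-Lipschitz. We show that the largest possible log-Sobolev constant of $e^{-F}\mu/Z$, over all such pairs in all dimensions, is $(e+o(1))\sqrt{2\pi}\,e^{L^2/2}/L$ as $L\to\infty$. The largest Poincaré constant is asymptotically half of this. No convexity is assumed. For strongly log-concave $\mu$ the factor $e$ becomes $2$, and for Gaussian convolutions of measures supported in a ball of radius $L$ it becomes $\pi/2$.

## 1. Introduction

Let $\mu$ be an absolutely continuous probability measure on $\mathbb R^n$. A *test function* is a bounded Lipschitz function. Let $C_P(\mu)$ and $C_{LS}(\mu)$ be the best constants such that, for all test functions,
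$$\operatorname{Var}_\mu f\le C_P(\mu)\int|\nabla f|^2d\mu,\qquad \operatorname{Ent}_\mu(f^2)\le C_{LS}(\mu)\int|\nabla f|^2d\mu .$$
Recall that $2C_P\le C_{LS}$, and that the standard Gaussian measure $\gamma$ has $C_{LS}(\gamma)=2$. Write $\mu_F=Z^{-1}e^{-F}\mu$ for the perturbed probability measure.

For $L>0$ we consider three classes of measures, in all dimensions:

- $\mathcal A_L$: the measures $\mu_F$ with $C_{LS}(\mu)\le2$ and $F$ $L$-Lipschitz.
- $\mathcal B_L$: the measures $\mu_F$ with $\mu=e^{-V}dx$, $V-|x|^2/2$ convex, and $F$ $L$-Lipschitz.
- $\mathcal C_L$: the convolutions $\rho*\gamma$, where $\rho$ is a probability measure on $\{|y|\le L\}$.

We have $\mathcal C_L\subset\mathcal B_L$ because $\log\int e^{x\cdot y-|y|^2/2}d\rho(y)$ is $L$-Lipschitz, and $\mathcal B_L\subset\mathcal A_L$ by the Bakry–Émery criterion. The normalisation $C_{LS}(\mu)\le 2$ can always be achieved by a dilation.

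### Previous results

**General measures.** Aida and Shigekawa [AS] proved that Lipschitz perturbations preserve the log-Sobolev inequality. Cattiaux and Guillin [CG, Theorem 2.1] proved a bound which, after optimising their parameter, reads
$$C_P(\mu_F)\le \frac{C_P(\mu)}{\big(1-\frac L2\sqrt{C_P(\mu)}\big)^2}\qquad\text{if }L^2C_P(\mu)<4 .$$
Under a Poincaré inequality alone this cannot be improved: equality holds for $\mu=\frac12e^{-|x|}dx$ and $F=-L|x|$. Under a log-Sobolev inequality, [CG, Theorem 2.7] bounds $C_{LS}(\mu_F)$ in terms of $C_P(\mu_F)$. Together these theorems cover $\mathcal A_L$ for $L<2$. Aida [A] and Gross [G] give quantitative estimates in the related setting of ground state measures.

**Strongly log-concave measures.** On $\mathcal B_L$ one has $C_P\le2(L+\sqrt2)^2e^{L^2/2}$; see [CG14] and [CG, Theorem 1.2]. The best dimension-free log-Sobolev bound we know of is
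$$C_{LS}\le 2e^{L^2+4L},$$
due to Brigati and Pedrotti [BP], improving on Fathi, Mikulincer and Shenfeld [FMS]. It comes from a Lipschitz transport map from $\gamma$; see [Gw] for the Brenier map. Such a map may need Lipschitz constant at least $e^{L^2/2}$ [FMS], so this method cannot give less than $e^{L^2}$.

**Gaussian convolutions.** After [BGMZ] and [CG, Theorem 2.11], Chen, Chewi and Niles-Weed [CCN] proved $C_{LS}=O((1+L^2)e^{4L^2})$ on $\mathcal C_L$. Transport methods [MiS, BP] lower the leading exponent to $L^2$.

### New results

Put
$$K_L=\sqrt{2\pi}\;\frac{e^{L^2/2}}{L}.$$

**Theorem 1.** *For every $L>0$ and $\nu\in\mathcal A_L$,*
$$C_P(\nu)\le72\,e^{L^2/2},\qquad C_{LS}(\nu)\le4+144\,(1+2L^2)\,e^{L^2/2}.$$

**Theorem 2.** *Let $\mathcal X_L$ be one of the three classes. As $L\to\infty$,*
$$\sup_{\nu\in\mathcal X_L}C_P(\nu)\sim\kappa K_L,\qquad \sup_{\nu\in\mathcal X_L}C_{LS}(\nu)\sim2\kappa K_L,$$
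*where*
$$\kappa=\frac e2\ \text{ for }\mathcal A_L,\qquad \kappa=1\ \text{ for }\mathcal B_L,\qquad\kappa=\frac\pi4\ \text{ for }\mathcal C_L .$$
*The suprema are asymptotically attained in dimension one.*

Using Theorem 1 for bounded $L$, Theorem 2 for large $L$, and a dilation, we obtain the following.

**Corollary 3.** *There is a universal constant $C$ such that, for every $\mu$ with $C_{LS}(\mu)<\infty$ and every $L$-Lipschitz $F$,*
$$2C_P(\mu_F)\le C_{LS}(\mu_F)\le C\,C_{LS}(\mu)\,\frac{\exp\big(L^2C_{LS}(\mu)/4\big)}{1+L\sqrt{C_{LS}(\mu)}} .$$
*This is optimal up to the value of $C$.*

Thus the smallness condition of [CG] is removed for measures satisfying a log-Sobolev inequality. The exponent of [BP] is halved, and its convexity assumption is dropped. The polynomial factor and the leading constant are determined in all three classes. For small $L$ the earlier explicit bounds remain numerically better than Theorem 1.

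The substitution $f\mapsto fe^{-F/2}$ is taken from [AS, CG]. The main new step is to apply Herbst's argument to the function $g$ defined by $2\sinh(Lg/2)=fe^{-F/2}$, which is close to being $1$-Lipschitz in an integral sense. We then show that near-extremal functions are almost two-valued and use the two-point log-Sobolev inequality, as is done for mixtures and metastable measures in [CM, MeS].

We use the following standard facts [BGL, Chapter 5].

- *Herbst's bound:* if $C_{LS}(\mu)\le2$ and $F$ is $L$-Lipschitz, then $\log\int e^{s(F-\mu(F))}d\mu\le s^2L^2/2$ for all real $s$.
- *The entropy inequality:* $\int f^2h\,d\mu\le\operatorname{Ent}_\mu(f^2)+\mu(f^2)\log\mu(e^h)$.
- *Rothaus' lemma:* $\operatorname{Ent}_\mu(f^2)\le\operatorname{Ent}_\mu((f-\mu(f))^2)+2\operatorname{Var}_\mu f$.

By Herbst's bound and truncation, the log-Sobolev inequality extends to locally Lipschitz functions which, together with their gradients, grow at most exponentially.

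## 2. The basic inequality and proof of Theorem 1

In Sections 2–4, $C_{LS}(\mu)\le2$ and $F$ is $L$-Lipschitz. We add a constant to $F$ so that $\nu=e^{-F}\mu$ is a probability measure. We write $\mathbb E$ for integration against $\mu$, and
$$\|f\|^2=\int f^2d\nu,\qquad \mathcal E(f)=\int|\nabla f|^2d\nu .$$

**Lemma 4.** *For every test function $f$,*
$$\operatorname{Ent}_\nu(f^2)\le4\mathcal E(f)+(4L^2+2)\operatorname{Var}_\nu f. \tag{1}$$

*Proof.* Suppose $\|f\|=1$. Put $u=fe^{-F/2}$ and $h=\operatorname{Ent}_\mu(u^2)$. The log-Sobolev inequality gives
$$\sqrt{2h}\le2(\mathbb E|\nabla u|^2)^{1/2}\le2\sqrt{\mathcal E(f)}+L.$$
Herbst's bound with $s=-1$ gives $\mathbb EF\le L^2/2$. Combined with the entropy inequality, Herbst's bound also gives
$$\mathbb E[u^2(F-\mathbb EF)]\le\inf_{s>0}\Big(\frac hs+\frac{sL^2}2\Big)=L\sqrt{2h}.$$
Hence
$$\operatorname{Ent}_\nu(f^2)=h+\mathbb E[u^2F]\le\tfrac12(\sqrt{2h}+L)^2\le4\mathcal E(f)+4L^2 .$$
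By homogeneity, $\operatorname{Ent}_\nu(f^2)\le4\mathcal E(f)+4L^2\|f\|^2$ for all $f$. Now apply Rothaus' lemma. ∎

To a test function $f$ we associate $g=g_f$, $\eta$ and $b$ by
$$2\sinh(Lg/2)=fe^{-F/2},\qquad \eta=\frac{|\nabla f|\,e^{-F/2}}L,\qquad b=2\sqrt{\mathbb E\eta^2}=\frac{2\sqrt{\mathcal E(f)}}L .$$
The function $g$ is locally Lipschitz and grows at most linearly. Differentiating its definition gives
$$L\cosh(Lg/2)\nabla g=e^{-F/2}\nabla f-\sinh(Lg/2)\nabla F .$$
So, with $\mathsf c=\cosh(Lg/2)$ and $\mathsf s=|\sinh(Lg/2)|$,
$$\mathsf c\,|\nabla g|\le\mathsf s+\eta\quad\text{a.e.} \tag{2}$$

Define
$$\psi(s)=\log\mathbb Ee^{sg},\qquad \chi(s)=\frac{\psi(s)}s-\frac s2,\qquad\chi(0)=\mathbb Eg.$$
Both functions are smooth. Since $4\sinh^2(t/2)\le e^t$ for $t\ge0$,
$$\log\|f_\pm\|^2\le\psi(\pm L)=\frac{L^2}2\pm L\chi(\pm L). \tag{3}$$
The log-Sobolev inequality for $e^{sg/2}$ says that $e^{\psi}(s\psi'-\psi)\le\frac{s^2}2\mathbb E[|\nabla g|^2e^{sg}]$. Equivalently,
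$$\chi'(s)\le\tfrac12e^{-\psi(s)}\,\mathbb E\big[(|\nabla g|^2-1)e^{sg}\big]. \tag{4}$$

Let $|s|\le L$, $r\ge0$ and $\theta=e^{-(L-|s|)r/2}\le1$. By (2), $|\nabla g|\le1+2\eta e^{-L|g|/2}$. On $\{|g|\ge r\}$ we therefore have
$$(|\nabla g|^2-1)e^{sg}\le4\theta\eta e^{sg/2}+4\theta^2\eta^2.$$
The Cauchy–Schwarz inequality gives
$$\tfrac12e^{-\psi(s)}\mathbb E\big[(|\nabla g|^2-1)e^{sg};\,|g|\ge r\big]\le e^{-(L-|s|)r/2}\Big(be^{-\psi(s)/2}+\tfrac12b^2e^{-\psi(s)}\Big). \tag{5}$$
Taking $r=0$, we get
$$\chi'\le be^{-\psi/2}+\tfrac12b^2e^{-\psi}\qquad\text{on }[-L,L]. \tag{6}$$

**Proof of Theorem 1.** Let $\mathcal E(f)\le0.16$, so that $bL\le0.8$. The continuous function $m\mapsto\mathbb Eg_{f-m}$ vanishes somewhere in $[\inf f,\sup f]$. Subtracting a constant from $f$, we may therefore assume $\chi(0)=0$.

If $\chi(L)>0$, let $s_0$ be the last zero of $\chi$ in $[0,L]$. On $[s_0,L]$ we have $\psi(s)\ge s^2/2$, so (6) gives
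$$\chi(L)\le b\sqrt\pi+b^2L/2.$$
This also holds if $\chi(L)\le0$. By (3),
$$\|f_+\|^2\le\exp\big(L^2/2+0.8\sqrt\pi+0.32\big)\le5.7\,e^{L^2/2}.$$
The same argument applies to $-f$. Thus $\operatorname{Var}_\nu f\le11.4\,e^{L^2/2}$ whenever $\mathcal E(f)\le 0.16$. Since $11.4/0.16<72$, the Poincaré bound follows. The log-Sobolev bound then follows from (1). ∎

## 3. Functions of very small energy

In Sections 3 and 4, $L\to\infty$ along a sequence. The dimension, the measures and all functions may depend on $L$.

**Lemma 5.** *Suppose that $\mathcal E(f)=O(L)$ and that both $\|f_+\|^2$ and $\|f_-\|^2$ are at least $e^{L^2/2-o(L)}$. Then $\sup_{[-L,L]}|\chi|\to0$. In particular $\mathbb Ee^{sg}\to e^{s^2/2}$ for every $s$, and the law of $g$ under $\mu$ converges to $N(0,1)$.*

*Proof.* We have $b\to0$. By (3), $\chi(L)\ge-\varepsilon$ and $\chi(-L)\le\varepsilon$ for some positive $\varepsilon\to0$. Put
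$$\omega(s)=e^{-s^2/4+|s|/2}+e^{-s^2/2+|s|},\qquad I=\int_{\mathbb R}\omega .$$
Take $L$ so large that $b\le1$ and $\varepsilon+bI<1$. By (6),
$$\chi'(s)\le b\,\omega(s)\quad\text{whenever }|s|\le L\text{ and }\psi(s)\ge s^2/2-|s|. \tag{7}$$

We claim that $\chi>-1$ on $[0,L]$. Otherwise let $s_0$ be the last point of $[0,L]$ where $\chi=-1$. Then (7) applies on $[s_0,L]$ and gives $\chi(L)\le-1+bI<-\varepsilon$, a contradiction. Applying this to $-f$ shows that $\chi<1$ on $[-L,0]$.

Hence (7) applies on all of $[-L,L]$. For $s$ in this interval,
$$-\varepsilon-bI\le\chi(L)-bI\le\chi(s)\le\chi(-L)+bI\le\varepsilon+bI .$$
Finally, convergence of Laplace transforms implies convergence in law. ∎

The next proposition produces the constants $e/2$ and $1$.

**Proposition 6.** *Suppose that $\|f_+\|,\|f_-\|>0$ and*
$$\mathcal E(f)\le e^{-L^2/2+o(L)}\min(\|f_+\|^2,\|f_-\|^2).$$
*Then*
$$2\|f_+\|\,\|f_-\|\le(\kappa+o(1))K_L\,\mathcal E(f),$$
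*with $\kappa=e/2$. If $\mu=e^{-V}dx$ with $V-|x|^2/2$ convex, this holds with $\kappa=1$.*

*Proof.* By Theorem 1, $\mathcal E(f)>0$. Multiply $f$ by a positive constant so that $\mathcal E(f)=aL/\sqrt{2\pi}$, where $a>0$ will be chosen below. Then
$$L\sqrt{2\pi}\,\mathbb E\eta^2=a,\qquad K_L\mathcal E(f)=ae^{L^2/2},$$
and Lemma 5 applies. Put
$$r=L^{-1/2},\qquad w(t)=\int_{-L}^Le^{st-\psi(s)}ds.$$
For large $L$ we have $\psi(s)\ge s^2/2-|s|$ on $[-L,L]$. By dominated convergence, $\sup_{|t|\le r}|w(t)-\sqrt{2\pi}|\to0$.

Integrate (4) over $[-L,L]$. By (5), the event $\{|g|\ge r\}$ contributes at most
$$be^{-\sqrt L/2}\int e^{|s|/2}\omega(s)\,ds=o(1/L).$$
Therefore (3) gives
$$2\log(\|f_+\|\|f_-\|)\le L^2+\frac L2\,\mathbb E\big[(|\nabla g|^2-1)w(g);\,|g|<r\big]+o(1). \tag{8}$$

*The general case.* We have $(\mathsf s+\eta)^2\le(\mathsf s^2+1)(1+\eta^2)=\mathsf c^2(1+\eta^2)$, so (2) gives $|\nabla g|^2-1\le\eta^2$. The right side of (8) is thus at most $L^2+a/2+o(1)$. Hence
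$$\frac{2\|f_+\|\|f_-\|}{K_L\mathcal E(f)}\le\frac{2e^{a/4}}a+o(1).$$
The choice $a=4$ gives $e/2$.

*The strongly log-concave case.* For $z\ge0$,
$$z^2-1+2(\mathsf c-\mathsf s)^2z\le2(\mathsf cz-\mathsf s)_+^2 .$$
Indeed, for $z\ge\mathsf s/\mathsf c$ the right side minus the left side equals $(\mathsf c^2+\mathsf s^2)(z-1)^2$. For smaller $z$ the inequality follows because the left side is increasing in $z$. Since $(\mathsf c-\mathsf s)^2=e^{-L|g|}$, (2) gives
$$|\nabla g|^2-1\le2\eta^2-2e^{-L|g|}|\nabla g|. \tag{9}$$

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\mathcal I=\varphi\circ\Phi^{-1}$. The isoperimetric inequality of Bakry and Ledoux [BL] implies
$$\mathcal I(\mathbb Ev)\le\mathbb E\,\mathcal I(v)+\mathbb E|\nabla v|$$
for locally Lipschitz $v$ with values in $[0,1]$. Apply it to
$$v=\frac12+\operatorname{sign}(g)\,\frac{1-e^{-L\min(|g|,r)}}{2(1-e^{-Lr})}.$$
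Outside $\{|g|<r\}$ we have $v=\mathbf 1_{g>0}$. Since $g$ converges in law to $N(0,1)$, it follows that $\mathbb Ev\to\frac12$ and $\mathbb E\,\mathcal I(v)\to0$. Consequently
$$\frac L2\,\mathbb E\big[e^{-L|g|}|\nabla g|;\,|g|<r\big]\ge\frac1{\sqrt{2\pi}}-o(1).$$
By (9), the right side of (8) is at most $L^2+a-2+o(1)$. The choice $a=2$ gives the constant $1$. ∎

**Lemma 7.** *There is no sequence of triples of nonnegative test functions $f_1,f_2,f_3$ such that $f_if_j=0$ for $i\ne j$, $\|f_i\|>0$, and*
$$\mathcal E(f_i)\le e^{-L^2/2+o(L)}\|f_i\|^2\qquad(i=1,2,3).$$

*Proof.* Suppose there is one. Rescale so that $\mathcal E(f_i)\le1$ and $\|f_i\|^2\ge e^{L^2/2-o(L)}$, and put $g_i=g_{f_i}\ge0$. Lemma 5 applies to
$$f_1-f_2+f_3,\qquad f_1-f_2,\qquad f_3-f_2.$$
Since $f_if_j=0$, the associated functions are $g_1-g_2+g_3$, $g_1-g_2$ and $g_3-g_2$. For the same reason,
$$\mathbb Ee^{g_1-g_2+g_3}-\mathbb Ee^{g_1-g_2}=\mathbb Ee^{g_3}-1\ge\mathbb Ee^{g_3-g_2}-1 .$$
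The left side tends to $0$ and the right side tends to $\sqrt e-1$, a contradiction. ∎

## 4. Upper bounds in Theorem 2

For $x\ge0$ put
$$H(x)=x^2\log x^2-x^2+1,\qquad G=\sqrt H.$$
For $f\ge0$ and any probability measure,
$$\operatorname{Ent}(f^2)=\min_{c>0}\,c^2\!\int H(f/c), \tag{10}$$
and the minimum is attained when $c$ is the $L^2$ norm of $f$. For $x\ne1$ we have $G'(x)^2=x^2(\log x^2)^2/H(x)$. This is bounded on bounded sets and is asymptotic to $\log x^2$ at infinity. Hence, with a universal constant $C$,
$$|G(x)-G(y)|^2\le C(x-y)^2\log(e+x^2+y^2). \tag{11}$$

Since $2C_P\le C_{LS}$, it suffices to bound $C_{LS}$ from above. Suppose the bound fails for one of the classes. Then there are $\varepsilon>0$, a sequence $L\to\infty$, measures $\nu$ in the class, and test functions $f$ with
$$\operatorname{Ent}_\nu(f^2)>(2\kappa+\varepsilon)K_L\mathcal E(f). \tag{12}$$
Replacing $f$ by a multiple of $|f|$, we assume $f\ge0$ and $\operatorname{Var}_\nu f=1$. By (1),
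$$K_L\mathcal E(f)=O(L^2). \tag{13}$$

**Step 1: $f$ is almost two-valued.** Let $\delta=L^{-2}$. By continuity we can choose $x_-$ and $x_+$ with
$$\|(x_--f)_+\|=\|(f-x_+)_+\|=\delta.$$
Then $x_->0$. Also $x_-<x_+$, since otherwise $1\le\|f-x_+\|^2\le2\delta^2$. The function $\xi=\operatorname{dist}(f,\{x_-,x_+\})$ is the sum of
$$(x_--f)_+,\qquad(f-x_+)_+,\qquad\big(\min(f-x_-,\,x_+-f)\big)_+ .$$
These three functions have pairwise product zero, and each has energy at most $\mathcal E(f)$. By (13) and Lemma 7, the third cannot have norm at least $\delta$ along a subsequence. So $\|\xi\|\le2\delta$ for large $L$.

Put
$$m=\tfrac12(x_-+x_+),\quad \Delta=x_+-x_-,\quad A=\{f>m\},\quad p=\nu(A),\quad q=1-p,$$
and let $\bar f=x_-+\Delta\mathbf 1_A$. Then $|f-\bar f|=\xi$. Comparing standard deviations gives
$$\sqrt{pq}\,\Delta=1+O(\delta). \tag{14}$$
In particular, $S:=\sqrt{pq}\,\Delta^2$ satisfies $S\sim(pq)^{-1/2}\ge2$.

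**Step 2: the entropy is at most $(1+o(1))S$.** Let $c=\|\bar f\|$ and $W=e+(f^2+\bar f^2)/c^2$. Since $\|f\|\ge1$ and $\|f-\bar f\|\le2\delta$, the integral $\int W\,d\nu$ is bounded. By (10), (11) and Minkowski's inequality,
$$\operatorname{Ent}_\nu(f^2)^{1/2}\le c\,\|G(f/c)\|\le\operatorname{Ent}_\nu(\bar f^2)^{1/2}+C\Big(\int\xi^2\log W\,d\nu\Big)^{1/2}.$$
By the entropy inequality and (1), the last integral is at most
$$\operatorname{Ent}_\nu(\xi^2)+O(\delta^2)\le4\mathcal E(f)+O(L^2\delta^2)=o(1).$$
The two-point log-Sobolev inequality [DS], followed by the inequality between the geometric and logarithmic means, gives
$$\operatorname{Ent}_\nu(\bar f^2)\le pq\,\frac{\log p-\log q}{p-q}\,\Delta^2\le S,$$
where the quotient is read as $2$ when $p=q$. Therefore
$$\operatorname{Ent}_\nu(f^2)\le(1+o(1))S. \tag{15}$$

**Step 3: the classes $\mathcal A_L$ and $\mathcal B_L$.** We have
$$\|(f-m)_+\|=\tfrac12\sqrt p\,\Delta+O(\delta),\qquad\|(f-m)_-\|=\tfrac12\sqrt q\,\Delta+O(\delta).$$
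By (14), both norms are at least $\frac12-o(1)$. By (13), Proposition 6 applies to $f-m$, and
$$S=(4+o(1))\,\|(f-m)_+\|\,\|(f-m)_-\|\le(2\kappa+o(1))K_L\mathcal E(f), \tag{16}$$
with $\kappa=e/2$ for $\mathcal A_L$ and $\kappa=1$ for $\mathcal B_L$. Together with (15), this contradicts (12).

**Step 4: the class $\mathcal C_L$.** Let $\nu=\rho*\gamma$. It remains to prove $S\le(\frac\pi2+o(1))K_L\mathcal E(f)$. Put $\beta=\frac12\log(p/q)$. Since (16) holds with $\kappa=1$, (13) gives
$$e^{|\beta|}\le(pq)^{-1/2}=O(L^2).$$

Let $\gamma_y=N(y,I_n)$ and $M(y)=\int f\,d\gamma_y$. Take $y,z\in\operatorname{supp}\rho$ and write $|y-z|=2r$, so that $r\le L$. Integrating by parts in the direction $y-z$ and applying Cauchy–Schwarz, we get
$$(M(y)-M(z))^2\le R(r)\int|\nabla f|^2\,d(p\gamma_y+q\gamma_z), \tag{17}$$
where
$$R(r)=\int_{\mathbb R}\frac{(\Phi(t+r)-\Phi(t-r))^2}{p\varphi(t-r)+q\varphi(t+r)}\,dt .$$
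The denominator equals $2\sqrt{pq}\,\varphi(t)e^{-r^2/2}\cosh(rt+\beta)$, and the numerator is at most $e^{-(|t|-r)_+^2}$. So
$$\sqrt{pq}\,R(r)\le\frac{\sqrt{2\pi}}2\,e^{r^2/2}\int_{\mathbb R}\frac{e^{u(t)}}{\cosh(rt+\beta)}\,dt,\qquad u(t)=\frac{t^2}2-(|t|-r)_+^2 .$$
Considering $|t|\le r$ and $|t|>r$ separately, one checks that
$$u(t)\le3r^2-t^2/4\qquad\text{and}\qquad u(t)\le(2-\sqrt2)\,r|t|.$$

If $r\le L/3$, the first bound gives $\sqrt{pq}\,R(r)=O(e^{7L^2/18})=o(K_L)$.

If $L/3\le r\le L$, the integral over $|t|\le L^{-1/2}$ is at most $(1+o(1))\pi/r$. By the second bound, the rest of the integral is at most
$$2e^{|\beta|}\int_{|t|>L^{-1/2}}e^{-(\sqrt2-1)r|t|}dt=o(1/L).$$
Since $e^{r^2/2}/r$ increases for $r\ge1$, we conclude that
$$\sup_{r\le L}\sqrt{pq}\,R(r)\le\big(\tfrac\pi2+o(1)\big)K_L. \tag{18}$$

Now let $X=Y+Z$, with $Y\sim\rho$ and $Z\sim\gamma$ independent. Let $\rho_+$ and $\rho_-$ be the laws of $Y$ given $X\in A$ and given $X\notin A$. Then $p\rho_++q\rho_-=\rho$.

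By the Gaussian Poincaré inequality, applied conditionally on $Y$, the variable $M(Y)-f(X)$ has $L^2$ norm at most $\sqrt{\mathcal E(f)}$. So $M(Y)-\bar f(X)$ has $L^2$ norm $o(1)$. Using (14),
$$\int M\,d\rho_+-\int M\,d\rho_-=\Delta+o(p^{-1/2}+q^{-1/2})=(1+o(1))\Delta .$$
Integrate (17) against $\rho_+(dy)\rho_-(dz)$. The measures $p\gamma_y+q\gamma_z$ average to $\nu$, so Jensen's inequality and (18) give
$$S\le\big(\tfrac\pi2+o(1)\big)K_L\mathcal E(f).$$
Together with (15), this contradicts (12). All the upper bounds are proved. ∎

## 5. Lower bounds in Theorem 2

It suffices to bound $C_P$ from below. Let $\nu$ be a measure on $\mathbb R$ with density proportional to an even, positive, continuous function $w$, and let $a>0$. Testing with the odd function whose derivative is $\mathbf 1_{[-a,a]}/w$ gives the classical Muckenhoupt bound
$$C_P(\nu)\ge\int_0^a\frac{dx}{w(x)}\;\int_a^\infty w(x)\,dx. \tag{19}$$

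For $\mathcal B_L$ take $w=e^{L|x|-x^2/2}$. For $\mathcal C_L$ take $w=2\cosh(Lx)e^{-x^2/2}$, which corresponds to $\rho=\frac12(\delta_{-L}+\delta_L)$. With $a=1$, the second integral is asymptotic to $\sqrt{2\pi}\,e^{L^2/2}$ in both cases. The first is asymptotic to $1/L$ and to $\pi/(4L)$ respectively. This settles these two classes.

For $\mathcal A_L$ we modify the Gaussian measure at scale $1/L$, while increasing its log-Sobolev constant by at most $o(L^{-2})$.

Call $Q:\mathbb R\to(0,\infty)$ *admissible* if it is even and continuous, equals $1$ outside a compact set, and satisfies $\int(Q^2-1)<0$. Put
$$T(z)=\int_0^zQ(Lt)\,dt,\qquad\tilde\gamma(dz)=Q(Lz)^2\,\gamma(dz).$$
Let $\mu_{Q,L}$ be the image under $T$ of the probability measure $\tilde\gamma/\tilde\gamma(\mathbb R)$.

**Lemma 8.** *For fixed admissible $Q$, $C_{LS}(\mu_{Q,L})\le2+o(L^{-2})$ as $L\to\infty$.*

*Proof.* The positive constants $c,C$ below depend only on $Q$, and $L$ is large. If $f=h\circ T$, then
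$$\tilde\gamma(\mathbb R)\int h'^2\,d\mu_{Q,L}=\int f'^2d\gamma=:D.$$
By (10) and homogeneity, it suffices to prove
$$\int H(f)\,d\tilde\gamma\le(2+o(L^{-2}))D \tag{20}$$
uniformly over test functions $f\ge0$ with $\int f^2d\gamma=1$.

The signed measure $\zeta=\tilde\gamma-\gamma$ is supported in $[-C/L,C/L]$, and
$$|\zeta|(\mathbb R)\le C/L,\qquad\zeta(\mathbb R)\le-c/L. \tag{21}$$
Also $\int(f-1)^2d\gamma=2(1-\gamma(f))\le2\operatorname{Var}_\gamma f\le2D$. Integrating $f'$ and $(f^2)'$ on $[-1,1]$, we deduce
$$|f-1|\le C\sqrt D\quad\text{and}\quad f^2\le C(1+\sqrt D)\qquad\text{on }[-1,1]. \tag{22}$$

*Case $D\ge L^8$.* On $[-1,1]$ we have $H(f)\le C(1+f^3)\le CD^{3/4}$. The Gaussian log-Sobolev inequality and (21) give
$$\int H(f)\,d\tilde\gamma\le2D+CL^{-1}D^{3/4}\le(2+CL^{-3})D.$$

*Case $D<L^8$.* Let $\ell=L^{-3/4}$ and $J=[-\ell,\ell]$. Let $k$ be the continuous function that equals $f$ outside $J$ and has $k'\varphi$ constant on $J$. Then $\int k'(f-k)'d\gamma=0$, so
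$$D=D_0+D_1,\qquad D_0=\int k'^2d\gamma,\quad D_1=\int(f'-k')^2d\gamma.$$
On $J$ the function $k$ is monotone, hence nonnegative, and
$$|k-1|\le C\sqrt D,\qquad|k'|\le C\sqrt{D/\ell},\qquad|f-k|\le C\sqrt{\ell D_1}.$$
The norm $N=\|k\|_{L^2(\gamma)}$ therefore satisfies $|N-1|\le C\ell\sqrt{D_1}$.

The number $N$ and the values of $f$ and $k$ on $J$ lie in $[0,CL^4]$. By (11), $G$ is $\Lambda$-Lipschitz on this interval, with $\Lambda^2=C\log L$. Recall that $G(1)=0$. We split the left side of (20) into three terms.

First, the Gaussian log-Sobolev inequality gives
$$\int H(k)\,d\gamma=\operatorname{Ent}_\gamma(k^2)+H(N)\le2D_0+C\Lambda^2\ell^2D_1\le2D_0+D_1 .$$

Second, writing $H(f)-H(k)=(G(f)+G(k))(G(f)-G(k))$ on $J$,
$$\int(H(f)-H(k))\,d\tilde\gamma\le C\Lambda^2\ell^{3/2}\sqrt{DD_1}\le D_1+C\Lambda^4\ell^3D .$$

Third, let $G_0=G(k(0))$. On the support of $\zeta$ we have $|G(k)-G_0|\le\tau:=C\Lambda L^{-1}\sqrt{D/\ell}$. By (21),
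$$\int H(k)\,d\zeta\le\frac{-cG_0^2+C(2G_0\tau+\tau^2)}L\le\frac{C\tau^2}L\le\frac{C\Lambda^2}{L^3\ell}\,D .$$

The sum of the three bounds is at most $(2+CL^{-9/4}\log^2L)D$. This proves (20). ∎

Choose $\sigma=1+o(L^{-2})$ with $C_{LS}(\mu_{Q,L})\le2\sigma^2$. Let $\nu$ be the probability measure proportional to $e^{L|x|/\sigma}\mu_{Q,L}$. Its image under $x\mapsto x/\sigma$ belongs to $\mathcal A_L$ and has Poincaré constant $\sigma^{-2}C_P(\nu)$.

The density of $\nu$ is proportional to the function $w$ given by
$$w(T(z))=Q(Lz)\exp\big(-z^2/2+L|T(z)|/\sigma\big).$$
Apply (19) with $a=T(1)$. Changing variables and using $L^2/\sigma^2=L^2+o(1)$, we find
$$\int_0^{T(1)}\frac{dx}w=\int_0^1e^{z^2/2-LT(z)/\sigma}dz\sim\frac1L\int_0^\infty e^{-\int_0^tQ}\,dt$$
and
$$\int_{T(1)}^\infty w\,dx\sim\sqrt{2\pi}\,e^{L^2/2}\,e^{\int_0^\infty(Q-1)} .$$
Hence, for every admissible $Q$,
$$\liminf_{L\to\infty}\frac{\sup_{\mathcal A_L}C_P}{K_L}\ge\kappa(Q):=e^{\int_0^\infty(Q-1)}\int_0^\infty e^{-\int_0^tQ}\,dt. \tag{23}$$

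It remains to choose $Q$. The function $Q_0(t)=\tanh(|t|/2)$ has $\int_0^tQ_0=2\log\cosh(t/2)$ for $t\ge0$. Therefore
$$\int_0^\infty(Q_0-1)=-2\log2,\qquad\int_0^\infty(Q_0^2-1)=-2,\qquad\int_0^\infty e^{-\int_0^tQ_0}dt=2 .$$
Fix $0<\theta<1$, and for $j\ge1$ put
$$Q_j(t)=\min\Big(1,\;Q_0(t)+\frac1j\Big)+\frac{2\theta}j\Big(1-\frac{|t|}j\Big)_+ .$$
The first term lies between $Q_0$ and $1$ and converges to $Q_0$. The second has integral $\theta$ on $[0,\infty)$ and tends to zero uniformly. By dominated convergence,
$$\limsup_{j\to\infty}\int_0^\infty(Q_j^2-1)\le-2+2\theta<0,\qquad\int_0^\infty(Q_j-1)\to\theta-2\log2 .$$
So $Q_j$ is admissible for large $j$, and Fatou's lemma gives $\liminf_j\kappa(Q_j)\ge e^\theta/2$. Letting $\theta\uparrow1$ in (23) gives the lower bound $e/2$. This completes the proof of Theorem 2. ∎
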